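\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\IR}{\mathbb R}
\newcommand{\IS}{\mathbb S}
\newcommand{\IB}{\mathbb B}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Inner uniformity without natural boundary maps]{Inner uniformity and Gromov hyperbolicity without natural boundary maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inner uniformity, Gromov hyperbolicity, Gromov boundary, quasisymmetry, natural mapping, duality.}

\begin{abstract}
Huang, Rasila, Wang and Zhou proved that a bounded domain in $\IR^n$ is inner uniform if and only if it is Gromov hyperbolic and its inner boundary is naturally quasisymmetrically equivalent to its Gromov boundary. We show that the word ``naturally'' can be deleted from this theorem if and only if $n=2$. In the plane the hyperbolicity hypothesis can be removed as well: a bounded domain is inner uniform as soon as its inner boundary is quasisymmetrically equivalent, by any map, to the Gromov boundary of any bounded hyperbolic plane domain. This is deduced from a characterization valid in all dimensions, in which the domain is not assumed to be hyperbolic and naturality is replaced by an extension property in codimension one. It also follows that a bounded domain in $\IR^n$ whose inner boundary is a quasisymmetric $(n-1)$-sphere is inner uniform.
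\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

A domain $G\subsetneq\IR^n$ whose quasihyperbolic metric is Gromov hyperbolic has a boundary at infinity $\partial^*G$. Comparing it with the metric boundary of $G$ is a way of detecting good Euclidean geometry. Bonk, Heinonen and Koskela \cite[Theorem 1.11]{BHK} showed that a bounded domain is uniform exactly when it is Gromov hyperbolic and the identity induces a quasisymmetric map between $\partial G$ and $\partial^*G$. Versions of this result are known in Banach spaces \cite{V05}, in metric spaces \cite{HSX,Z} and for unbounded domains \cite{ZRG}. The corresponding problem for the inner metric $\sigma$ and the inner boundary $\partial_\sigma G$, posed in \cite{BHK}, was solved by Huang, Rasila, Wang and Zhou.

\begin{Thm}[{\cite[Theorem 1.1]{HRWZ}}]\label{ThmA}
For a bounded domain $G\subset\IR^n$, $n\ge2$, the following are equivalent: $(1)$ $G$ is inner uniform; $(2)$ $G$ is Gromov hyperbolic and there is a natural quasisymmetric homeomorphism $\partial_\sigma G\to\partial^*G$; $(3)$ $G$ is Gromov hyperbolic and linearly locally connected with respect to $\sigma$.
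\end{Thm}

In all these results the boundary map is \emph{natural}, that is, induced by the identity of $G$. One would like to know whether it is enough that the two boundaries be quasisymmetrically equivalent as abstract metric spaces. More ambitiously, one may ask whether the metric space $\partial_\sigma G$ alone decides the inner uniformity of $G$.

The closest results in this direction are of two kinds. MacManus \cite{Mac} proved that the complementary components of a quasim\"obius image of $\IS^{n-1}$ in $\IR^n$ are uniform; see also V\"ais\"al\"a's work on null-sets for uniform domains and on metric duality \cite{V88,V97}. These results concern closed sets with the Euclidean metric, whereas $\partial_\sigma G$ is not a subset of $\IR^n$. In the plane, Karafyllia and Ntalampekos \cite{KN} characterized inner uniformity by quasisymmetric equivalence with a uniform circle domain. Their equivalence is defined on the whole domain.

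The purpose of this paper is to answer both questions. We need some notation, which is explained further in Section \ref{sec-2}. Let $d_G$ be the distance to $\partial G$, and let $\Pi$ be the projection of the inner completion of $G$ to $\IR^n$. A \emph{foot} of $p\in G$ is the endpoint in $\partial_\sigma G$ of a segment from $p$ to a nearest point of $\partial G$. For a Gromov hyperbolic domain $D$, let $\rho$ be the uniformizing metric of \cite{BHK} on the Gromov closure $D^*=D\cup\partial^*D$. On $\partial^*D$ it is a visual metric.

\begin{defn}\label{def-wn}
Let $G,D\subset\IR^n$ be bounded domains with $D$ Gromov hyperbolic, and let $L\ge1$. A homeomorphism $h:\partial_\sigma G\to\partial^*D$ is \emph{$L$-weakly natural} if for every compact nowhere dense set $S\subset\{p\in G: d_G(p)\le\diam(G)/L\}$ there is a continuous map $H:S\to D^*$ such that
\begin{equation}\label{wn}
\rho(H(p),h(a))\le L\,\rho(h(a),h(b))
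\end{equation}
whenever $p\in S$, $a$ is a foot of $p$, and $b\in\partial_\sigma G$ satisfies $|\Pi a-\Pi b|\ge d_G(p)$.
\end{defn}

Thus $h$ is asked to extend, at the correct scale, over sets of codimension one. The extensions need not be injective or compatible with each other. Our main result is the following.

\begin{thm}\label{thm-1}
Suppose that $G$ is a bounded domain in $\IR^n$ with $n\ge2$. Then the following conditions are equivalent:
\begin{enumerate}
\item[$(\mathfrak i)$] $G$ is inner uniform;
\item[$(\mathfrak{ii})$] there are a bounded Gromov hyperbolic domain $D\subset\IR^n$ and a weakly natural quasisymmetric homeomorphism $h:\partial_\sigma G\to\partial^*D$.
\end{enumerate}
If $D$ is $\delta$-hyperbolic and $h$ is $L$-weakly natural and $\eta$-quasisymmetric, then the inner uniformity constant of $G$ depends only on $n$, $\delta$, $\eta$ and $L$.
\end{thm}

We check directly that natural quasisymmetric maps are weakly natural (Proposition \ref{prop-nat}). So Theorem \ref{thm-1} contains the implication $(2)\Rightarrow(1)$ of Theorem \ref{ThmA}, and gives a new proof of it. In many cases weak naturality is automatic.

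\begin{thm}\label{thm-2}
Let $G,D\subset\IR^n$ be bounded domains with $D$ Gromov hyperbolic. Suppose that $n=2$, or that one of the spaces $D^*$ and $\partial^*D$ is linearly locally $(n-2)$-connected. Then every quasisymmetric homeomorphism $\partial_\sigma G\to\partial^*D$ is weakly natural. If such a homeomorphism exists, then $G$ is inner uniform.
\end{thm}

\begin{cor}\label{cor-plane}
For a bounded domain $G\subset\IR^2$ the following are equivalent, where the quasisymmetric equivalences are arbitrary:
\begin{enumerate}
\item $G$ is inner uniform;
\item $G$ is Gromov hyperbolic and $\partial_\sigma G$ is quasisymmetrically equivalent to $\partial^*G$;
\item $\partial_\sigma G$ is quasisymmetrically equivalent to the Gromov boundary of some bounded Gromov hyperbolic plane domain;
\item $\partial_\sigma G$ is quasisymmetrically equivalent to the inner boundary of some bounded inner uniform plane domain.
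\end{enumerate}
\end{cor}

\begin{cor}\label{cor-sphere}
Let $G\subset\IR^n$, $n\ge2$, be a bounded domain. If $\partial_\sigma G$ is quasisymmetrically equivalent to $\IS^{n-1}$, then $G$ is inner uniform.
\end{cor}

Corollary \ref{cor-sphere} is an inner metric counterpart of MacManus's theorem, although our constant, unlike his, depends on $n$. Finally, Corollary \ref{cor-plane} fails in every higher dimension, so weak naturality cannot be omitted from Theorem \ref{thm-1}.

\begin{thm}\label{thm-3}
For every $n\ge3$ there is a bounded quasiconvex Gromov hyperbolic domain $G\subset\IR^n$ which is not inner uniform, although $\partial_\sigma G$ is quasisymmetrically equivalent to $\partial^*G$ and bi-Lipschitz equivalent to the boundary of a bounded uniform domain in $\IR^n$.
\end{thm}

The same example shows that naturality cannot be omitted from \cite[Theorem 1.11]{BHK} when $n\ge3$.

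The idea of deducing uniformity from intrinsic data by algebraic topology is taken from \cite{Mac,V97}. The proof of $(\mathfrak{ii})\Rightarrow(\mathfrak i)$ runs as follows. If two points of $G$ cannot be joined by a good curve, they are separated by a hypersurface which is close to $\partial G$ or far from the points. A localized Borsuk map has nonzero degree on this hypersurface, but it is null-homotopic on $\partial_\sigma G$. We transport it to $D^*$, where a local vanishing property of $(n-1)$-dimensional cohomology forces the degree to be zero.

Section \ref{sec-2} contains preliminaries, and Section \ref{sec-3} treats weakly natural maps. The vanishing property is proved in Section \ref{sec-4} and applied in Section \ref{sec-5}. Theorems \ref{thm-1} and \ref{thm-2} and the corollaries are proved in Section \ref{sec-6}, and Theorem \ref{thm-3} in Section \ref{sec-7}.

\section{Preliminaries}\label{sec-2}

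\subsection{Uniformity and the inner metric}
A curve $\gamma$ from $x$ to $y$ in a non-complete metric space is \emph{$A$-uniform} if its length $\ell(\gamma)$ is at most $A$ times the distance from $x$ to $y$, and, for each $z\in\gamma$, $\min\{\ell(\gamma[x,z]),\ell(\gamma[z,y])\}$ is at most $A$ times the distance from $z$ to the metric boundary. The space is \emph{$A$-uniform} if any two points are joined by such a curve. The inner distance $\sigma(x,y)$ in a domain $G$ is the infimum of the lengths of the curves joining $x$ to $y$ in $G$, and $G$ is \emph{inner uniform} if $(G,\sigma)$ is uniform.

We write $X$ for the completion of $(G,\sigma)$ and $Z=\partial_\sigma G=X\setminus G$. The space $X$ is a length space, so its open balls are connected. The inclusion of $G$ extends to a $1$-Lipschitz map $\Pi:X\to\IR^n$, and $\Pi(Z)$ is a dense subset of $\partial G$. Hence $\diam_\sigma Z\ge\diam G$ for bounded $G$. If $a$ is a foot of $p$, then $\sigma(p,a)=|p-\Pi a|=d_G(p)$.

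\subsection{Gromov hyperbolic domains}
The quasihyperbolic metric $k=k_D$ of a domain $D\subsetneq\IR^n$ has length element $|dz|/d_D(z)$. It is proper and geodesic. A curve of quasihyperbolic length at most $t$ through $p$ has Euclidean length at most $te^td_D(p)$, and its points $z$ satisfy
\[
|z-p|\le(e^t-1)d_D(p),\qquad e^{-t}d_D(p)\le d_D(z)\le e^td_D(p).
\]
Put $2(x|y)_p=k(x,p)+k(y,p)-k(x,y)$. The domain is \emph{$\delta$-hyperbolic} if
\[
(x|y)_p\ge\min\{(x|z)_p,(z|y)_p\}-\delta\qquad\text{for all }x,y,z,p\in D.
\]
In that case $(x|y)_p$ differs from the $k$-distance between $p$ and a geodesic $[x,y]$ by at most a constant depending on $\delta$. We use freely the stability of quasigeodesics, and the fact that a rough quasi-isometry preserves hyperbolicity and induces a quasisymmetric map of the Gromov boundaries; see \cite{BS} and \cite[Chapter 3]{BHK}.

\subsection{Conformal deformations}
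Let $D$ be $\delta$-hyperbolic. Fix any point $w\in D$ and a sufficiently small $\tau=\tau(\delta)>0$. Let $\rho$ be the length metric on $D$ with length element $e^{-\tau k(w,z)}|dz|/d_D(z)$.

\begin{Thm}[{\cite[Proposition 4.5, Lemma 4.10, Proposition 4.13]{BHK}}]\label{ThmB}
The space $(D,\rho)$ is $A$-uniform with $A=A(\delta)$. Its completion is compact and is identified with the Gromov closure $D^*$. With $C=C(\delta)$, we have
\begin{equation}\label{rho}
C^{-1}\rho(x,y)\le e^{-\tau(x|y)_w}\min\{1,k(x,y)\}\le C\rho(x,y)\qquad(x,y\in D).
\end{equation}
\end{Thm}

We put $u(q)=\dist_\rho(q,\partial^*D)$. By \eqref{rho},
\begin{equation}\label{u}
e^{-\tau k(w,q)}\le Cu(q)\qquad(q\in D).
\end{equation}

\subsection{Separation}
The next result is a part of \cite[Theorem 0.1]{BB}.

\begin{Thm}\label{ThmC}
Let $D\subsetneq\IR^n$ be $\delta$-hyperbolic, and let $z$ lie on a quasihyperbolic geodesic $[x,y]$. Then every curve joining $x$ to $y$ in $D$ meets $\IB(z,c_0d_D(z))$, where $c_0=c_0(n,\delta)$.
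\end{Thm}

Part (b) of the following lemma is a form of the Pommerenke inequality of \cite{ZRG}. We include a short proof.

\begin{lem}\label{lem-sep}
There is $c=c(n,\delta)$ with the following property. Let $D$ be $\delta$-hyperbolic, let $(x|y)_q\le\delta$, and let $\beta$ join $x$ to $y$ in $D$. Then {\rm(a)} $\beta$ meets $\overline\IB(q,c\,d_D(q))$, and {\rm(b)} $\beta\not\subset\IB(\zeta,|q-\zeta|/c)$ for every $\zeta\in\partial D$.
\end{lem}

\begin{proof}
The point $q$ is at bounded $k$-distance from $[x,y]$, so (a) follows from Theorem \ref{ThmC}. Let $I$ be the inversion in a sphere centered at $\zeta$. It is $2$-bi-Lipschitz for the quasihyperbolic metrics \cite{GP}. Hence $I(D)$ is hyperbolic and $I(q)$ is at bounded distance from a geodesic $[I(x),I(y)]$, with constants depending on $\delta$. Since $\zeta\notin I(D)$, we have $d_{I(D)}(I(q))\le|I(q)-\zeta|$. By Theorem \ref{ThmC}, some $z\in\beta$ satisfies $|I(z)-\zeta|\le c|I(q)-\zeta|$. This is (b).
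\end{proof}

\subsection{Mappings}
A homeomorphism $h$ is \emph{$\eta$-quasisymmetric}, where $\eta$ is a self-homeomorphism of $[0,\infty)$, if $|a-b|\le t|a-c|$ implies $|h(a)-h(b)|\le\eta(t)|h(a)-h(c)|$, distances being taken in the relevant metrics. The inverse is then quasisymmetric, quantitatively \cite{TV}. A homeomorphism $h:\partial_\sigma G\to\partial^*G$ is \emph{natural} if every sequence in $G$ which tends to $\xi\in\partial^*G$ tends to $h^{-1}(\xi)$ in the metric $\sigma$.

A compact metric space $E$ is \emph{linearly locally $m$-connected}, with constant $c_1\ge1$, if for $0\le j\le m$ every continuous map $\IS^j\to E$ whose image has diameter $t\le\diam(E)/c_1$ extends to a continuous map $\overline\IB^{j+1}\to E$ whose image has diameter at most $c_1t$. This property is quasisymmetrically invariant, because quasisymmetric maps control the ratio of the diameters of nested sets \cite{TV}.

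\subsection{Cohomology}
We use Alexander--Spanier cohomology with integer coefficients and compact supports; see \cite{Mas}. For a compact pair, $H^j(E,E')=H^j_c(E\setminus E')$. If $O$ is open in a locally compact space $E$, there is an exact sequence
\[
\cdots\to H^j_c(O)\to H^j_c(E)\to H^j_c(E\setminus O)\to H_c^{j+1}(O)\to\cdots.
\]
Its first map is extension by zero and its second is restriction. The sequence is natural for proper maps. For open sets $O\subset\IR^n$, Poincar\'e duality gives isomorphisms $H^j_c(O)\cong H_{n-j}(O)$ which commute with inclusions.

\subsection{Notational conventions}
Euclidean balls are denoted by $\IB$, and balls in $X$ and $D^*$ by $\IB_\sigma$ and $\IB_\rho$. The letter $C$ stands for constants which may change from line to line. They depend only on the data $n,\delta,\eta,L$ and, where it occurs, $c_1$.

\section{Weakly natural mappings}\label{sec-3}

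In this section we give two sources of weakly natural maps.

\begin{prop}\label{prop-nat}
Let $G$ be a bounded $\delta$-hyperbolic domain. Every natural $\eta$-quasisymmetric homeomorphism $h:\partial_\sigma G\to\partial^*G$ is $L$-weakly natural with $L=L(\delta,\eta)$.
\end{prop}

\begin{proof}
We take $H$ to be the inclusion. Let $p,a,b$ be as in Definition \ref{def-wn}, put $t=d_G(p)$, and assume that $\Pi a=0$. Go from $p$ to $t\,\Pi b/|\Pi b|$ along a shortest arc of the sphere $\{|z|=t\}$, and then radially to $\Pi b$. Stop at the first point $q$ with $d_G(q)=|q|/4$, and let $c$ be a foot of $q$. Let $\Gamma$ consist of the segment $(0,p]$, this path from $p$ to $q$, and the segment $[q,\Pi c)$. Then
\begin{equation}\label{3.1}
\sigma(a,c)\le\ell(\Gamma)\le6|q|\le6|\Pi b|\le6\sigma(a,b).
\end{equation}

On the part of $\Gamma$ before $q$, the function $|z|$ is nondecreasing, $d_G(z)\ge|z|/4$, and
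\[
\tfrac3{20}|q|\le\max\big\{\tfrac14|z|,\tfrac34|q|-|z|\big\}\le|z-\Pi c|\le\tfrac94|q|.
\]
On the part after $q$ we have $d_G(z)=|z-\Pi c|$ and $\frac34|q|\le|z|\le\frac54|q|$. Put $v(z)=\log(|z|/|z-\Pi c|)$. It follows that the quasihyperbolic length of $\Gamma[z_1,z_2]$ is at most $4|v(z_1)-v(z_2)|+C$. Since $0,\Pi c\notin G$, the function $v$ is $2$-Lipschitz for $k$. So $\Gamma$ is a rough quasigeodesic line with absolute constants. Its ends converge in $G^*$, and by naturality the limits are $h(a)$ and $h(c)$.

Let $a',c'\in\Gamma$ be close to the two ends. By stability, $(a'|c')_p\le C$. By the triangle inequality, $(p|a')_w\ge(a'|c')_w-(a'|c')_p$. Hence \eqref{rho} gives $\rho(p,a')\le C\rho(a',c')$. Passing to the limit and using \eqref{3.1}, we get
\[
\rho(p,h(a))\le C\rho(h(a),h(c))\le C\eta(6)\rho(h(a),h(b)).\qedhere
\]
\end{proof}

\begin{prop}\label{prop-lc}
Let $G,D\subset\IR^n$ be bounded domains with $D$ hyperbolic. Suppose that $E=D^*$ or $E=\partial^*D$ is linearly locally $(n-2)$-connected with constant $c_1$. Then every $\eta$-quasisymmetric homeomorphism $h:\partial_\sigma G\to\partial^*D$ is $L$-weakly natural with $L=L(n,\eta,c_1)$.
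\end{prop}

\begin{proof}
Let $L$ be large, and let $S$ be as in Definition \ref{def-wn}. Triangulate $\IR^n$ with mesh at most $\dist(S,\partial G)/2$. Let $P$ be the $(n-1)$-skeleton of the union of the closed $n$-simplices that meet $S$. In each of these simplices choose an interior point outside $S$ and project radially from it. This defines a continuous map $S\to P$ which keeps every point in each simplex containing it.

For each vertex $v$ of $P$ choose a foot $a_v$. If $p\in S$ lies in a simplex with vertex $v$ and $a$ is a foot of $p$, then
\begin{equation}\label{3.2}
\sigma(a,a_v)\le d_G(p)+|p-v|+d_G(v)\le3d_G(p)\le3\diam_\sigma(Z)/L.
\end{equation}
So the points $h(a_v)$ belonging to one simplex form a set of diameter at most $2\eta(12/L)\diam E$. If $L$ is large enough, we can therefore extend $v\mapsto h(a_v)$ over the skeleta of dimensions $1,\dots,n-1$ in turn. We obtain a map $P\to E$ under which the image of each face has diameter at most $C(n,c_1)$ times that of the image of its vertex set.

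Let $H$ be the composition $S\to P\to E$. For $p,a,b$ as in Definition \ref{def-wn} we have $\sigma(a,b)\ge d_G(p)$. With $v$ running over the vertices of a simplex containing $p$, \eqref{3.2} gives
\[
\rho(H(p),h(a))\le C(n,c_1)\max_v\rho(h(a_v),h(a))\le C(n,c_1)\eta(3)\rho(h(a),h(b)).\qedhere
\]
\end{proof}

\section{Auxiliary lemmas on the Gromov closure}\label{sec-4}

Throughout this section $D\subset\IR^n$ is bounded and $\delta$-hyperbolic. Our aim is to show that $D^*$ inherits, at all locations and scales, a part of the identity $H^{n-1}_c(\IR^n)=0$. The inclusion $D\to\IR^n$ need not extend continuously to $D^*$, so we begin with an approximation lemma.

\begin{lem}\label{lem-cover}
For each $\kappa>0$ there are a finite open cover $\{O_i\}$ of $D^*$ and points $p_i\in D$ such that
\begin{enumerate}
\item $\rho(p_i,q)<\kappa$ for all $q\in O_i$;
\item if $O_i\cap O_j\ne\emptyset$, then $p_i$ and $p_j$ are joined in $D$ by a curve of Euclidean length less than $\kappa$.
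\end{enumerate}
\end{lem}

\begin{proof}
We choose $t$ large, then $s'\in(0,1)$ small, and then $s>0$ small. Cover $D^*$ by finitely many balls $O_i=\IB_\rho(q_i,s)$ with $q_i\in D$. Let $p_i\in[w,q_i]$ satisfy $k(w,p_i)=\min\{t,k(w,q_i)\}$. Then $\rho(p_i,q_i)\le e^{-\tau t}/\tau$, which gives (1).

Suppose that $O_i\cap O_j\ne\emptyset$. By \eqref{rho} and the choice of $s$, either $k(q_i,q_j)\le s'$ or $(q_i|q_j)_w\ge t$. If one of $k(w,q_i)$, $k(w,q_j)$ is less than $t$, the first alternative holds and $k(p_i,p_j)\le2s'$. Then $[p_i,p_j]$ has Euclidean length at most $2s'\diam D$.

Otherwise $(q_i|q_j)_w\ge t-1$, so $(p_i|p_j)_w\ge t-1-2\delta$ and $k(p_i,p_j)\le2+4\delta$. The Euclidean length of $[p_i,p_j]$ is then at most $C\max\{d_D(z):k(w,z)=t\}$. This tends to $0$ as $t\to\infty$, because $D$ is bounded.
\end{proof}

By a \emph{round ball} we mean an open Euclidean ball, or the complement in $\IR^n\cup\{\infty\}$ of a closed one. If $O\subset D^*$ is open, a loop in $O\cap D$ defines a class in $H_1(O\cap D)\cong H^{n-1}_c(O\cap D)$. We say that the loop \emph{vanishes in $O$} if the image of this class in $H^{n-1}_c(O)$ is zero.

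\begin{lem}\label{lem-round}
Let $\beta$ be a loop in $\Omega\cap D$, where $\Omega$ is a round ball, and let $U$ be the component of $\Omega\cap D$ containing $\beta$. Then $\beta$ vanishes in every open set $O\subset D^*$ which contains the closure of $U$ in $D^*$.
\end{lem}

\begin{proof}
Choose a round ball $\Omega_0\supset\beta$ with $\overline{\Omega_0}\subset\Omega$, and a connected open set $N\supset\beta$ with compact closure in $U\cap\Omega_0$. Let $\theta:D^*\to[0,1]$ be continuous, with compact support in $D$, and equal to $1$ near $\overline N$. Take the cover of Lemma \ref{lem-cover} and a subordinate partition of unity $\{\varphi_i\}$. Define $P:D^*\to\IR^n$ by
\[
P(q)=\theta(q)q+(1-\theta(q))\sum_i\varphi_i(q)p_i.
\]
As $\kappa\to0$, we have $|P(q)-p_i|\to0$ uniformly in $i$ and $q\in O_i$. This follows from (2), and from (1) on the support of $\theta$. If $\theta(q)<1$ and $\kappa$ is small, then by (1) the point $p_i$ lies outside a fixed neighborhood of $\overline N$, and so $P(q)\notin N$. Thus $P^{-1}(N)=N$, and $P$ is the identity on $N$.

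Let $W$ be the component of $P^{-1}(\Omega_0)$ containing $N$. It is open, since $D^*$ is a length space. Each point of $W$ is linked to $N$ by a chain of sets $O_i$ which meet $W$. For small $\kappa$, the corresponding points $p_i$ and the curves in (2) lie in $\Omega\cap D$, and the first of these points lies in $U$. Hence they all lie in $U$. By (1), $W\subset O$ when $\kappa$ is small.

The map $P:W\to\Omega_0$ is proper. Therefore the extension by zero $H^{n-1}_c(N)\to H^{n-1}_c(W)$ factors through $H^{n-1}_c(\Omega_0)=0$. So $\beta$ vanishes in $W$, and hence in $O$.
\end{proof}

\begin{lem}\label{lem-small}
For each $L_0>0$ there is $C_0=C_0(n,\delta,L_0)$ such that every loop $\beta$ through $p\in D$ of quasihyperbolic length at most $L_0$ lies in $\IB_\rho(p,C_0u(p))$ and vanishes there.
\end{lem}

\begin{proof}
In this proof the constants may also depend on $L_0$. By scaling, assume that $d_D(p)=1$. Let $\zeta\in\partial D$ be nearest to $p$, and put $\Lambda=e^{L_0}+1$. Then $\beta\subset\IB(\zeta,\Lambda)$ and $d_D>1/\Lambda$ on $\beta$. With $c$ from Lemma \ref{lem-sep}, call $q\in D$ \emph{free} if
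\[
\overline\IB(q,c\,d_D(q))\cap\beta=\emptyset\qquad\text{or}\qquad|q-\zeta|\ge c\Lambda.
\]
A point which is not free lies in $\IB(\zeta,c\Lambda)$ and satisfies $d_D(q)\ge1/((c+1)\Lambda)$. By comparing volumes, at most $m=m(n,\delta,L_0)$ such points can have mutual $k$-distances at least $1$.

If $k(p,w)<m$, then $\diam D^*\le Cu(p)$ by \eqref{u}, and we apply Lemma \ref{lem-round} with $\Omega=\IB(\zeta,\Lambda)$. Otherwise there is a free point $q\in[p,w]$ with $k(p,q)\le m$. According to the reason why $q$ is free, let $\Omega$ be the complement of $\overline\IB(q,c\,d_D(q))$ or the ball $\IB(\zeta,\Lambda)$. Let $U$ be as in Lemma \ref{lem-round}, and let $z\in U$. Lemma \ref{lem-sep} gives $(p|z)_q>\delta$. Since $(p|w)_q=0$, hyperbolicity forces $(z|w)_q\le\delta$. Thus
\[
(z|q)_w=k(w,q)-(z|w)_q\ge k(w,p)-m-\delta.
\]
By \eqref{rho} and \eqref{u}, $\rho(z,q)\le Cu(p)$. So $\diam_\rho U\le Cu(p)$, and Lemma \ref{lem-round} completes the proof.
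\end{proof}

\begin{prop}\label{prop-vanish}
There is $M=M(n,\delta)\ge1$ with the following property. Let $\xi\in\partial^*D$, $B=\IB_\rho(\xi,r)$ and $B_1=\IB_\rho(\xi,Mr)$. Let $V\subset B\cap D$ be open and connected, or empty. If $\alpha\in H_c^{n-1}(B\setminus V)$ restricts to zero on $B\cap\partial^*D$, then the image of $\alpha$ in $H_c^{n-1}(B_1\setminus V)$ is zero.
\end{prop}

\begin{proof}
Put $O=B\cap D$. We first choose $M$ so that
\begin{equation}\label{4.1}
H^{n-1}_c(O)\to H^{n-1}_c(B_1)\quad\text{is the zero map.}
\end{equation}
Let $\beta$ be a polygonal loop in $O$. Divide it by points $z_0,z_1,\dots$ into arcs of quasihyperbolic length at most $1$. Consecutive geodesics $[z_0,z_i]$ and $[z_0,z_{i+1}]$ fellow travel, with a constant depending on $\delta$. Joining them at integer distances from $z_0$, we write $\beta$ as a sum of loops of quasihyperbolic length at most $L_0(\delta)$, each passing through a point $p$ of some $[z_0,z_i]$.

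For such a point, $(z_0|p)_w\ge(z_0|z_i)_w$ and $k(z_0,p)\le k(z_0,z_i)$. So \eqref{rho} gives $\rho(z_0,p)\le C\rho(z_0,z_i)$, and $u(p)\le\rho(p,\xi)\le Cr$. By Lemma \ref{lem-small}, all these loops lie in $B_1$ and vanish there if $M$ is large. This proves \eqref{4.1}.

By the hypothesis and exactness, $\alpha$ is the image of a class $\alpha_1\in H^{n-1}_c(O\setminus V)$. In the exact sequence
\[
H^{n-1}_c(O)\to H^{n-1}_c(O\setminus V)\to H^n_c(V)\to H^n_c(O),
\]
the last map is $H_0(V)\to H_0(O)$, which is injective. Hence $\alpha_1$ is the restriction of a class $\alpha_2\in H^{n-1}_c(O)$. The image of $\alpha$ in $H^{n-1}_c(B_1\setminus V)$ is the restriction of the image of $\alpha_2$ in $H^{n-1}_c(B_1)$, and this is zero by \eqref{4.1}.
\end{proof}

\section{A distance version of inner uniformity}\label{sec-5}

In this section $G$, $D$ and $h$ satisfy condition $(\mathfrak{ii})$ of Theorem \ref{thm-1}, with data $n,\delta,\eta,L$. The space $Z$ is then compact, and so $X$ is bounded.

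Let $x,y\in G$ be distinct, and put $r=2\sigma(x,y)$. Let $U=U(x,y)$ be the component of $\{z\in X:|\Pi z-x|<3r\}$ which contains $x$. It is open and contains $y$. Put
\[
R=R(x,y)=\sup_{z\in U}\sigma(x,z),\qquad\lambda(z)=\min\{|\Pi z-x|,|\Pi z-y|\}.
\]
The number $R$ is finite. It will be estimated in Section \ref{sec-6}.

\begin{thm}\label{thm-dist}
There is $\varepsilon=\varepsilon(n,\delta,\eta,L)\in(0,1)$ such that $x$ and $y$ can be joined by a curve in $G$ whose points $z$ satisfy
\[
d_G(z)\ge\varepsilon\lambda(z)\qquad\text{and}\qquad|z-x|\le R/\varepsilon.
\]
\end{thm}

\subsection{A localized Borsuk map}
Assume that $x=0$, and let $J(z)=z/|z|^2$. Define a continuous function $\chi$ on $X$ by $\chi(z)=\min\{1,3-|\Pi z|/r\}$ on $U$ and $\chi=0$ elsewhere. Put
\[
\Psi_y(z)=\chi(z)J(\Pi z)-J(y),\qquad g=\Psi_y/|\Psi_y|,\qquad e=-y/|y|.
\]
Where $\chi<1$ we have $|\chi\,J\circ\Pi|\le1/(2r)<|J(y)|$. Hence $g:X\setminus\{x,y\}\to\IS^{n-1}$ is well defined and continuous.

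\begin{lem}\label{lem-g}
The map $g$ has the following properties.
\begin{enumerate}
\item $g=e$ outside $U$, and $g$ has degree $1$ on small spheres about $x$.
\item $g|_Z$ is homotopic to the constant $e$, relative to $Z\setminus U$.
\item Let $p\in X\setminus\{x,y\}$ and $0<t\le1/10$. Let $\Sigma\subset X$ be a connected set containing $p$ on which $|\Pi z-\Pi p|\le t\lambda(p)$. Then $|g(z)-g(p)|\le Ct$ on $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) is clear. For (2), let $\gamma:[0,1]\to G$ be a simple arc from $x$ to $y$ of length less than $r$. Choose rotations $A_s$, continuous in $s\in(0,1]$, such that $A_1$ is the identity and $A_s(\gamma(s)/|\gamma(s)|)=y/|y|$. The map $\Psi_{\gamma(s)}$, defined with the same $\chi$, has no zeros on $Z$. So the maps $g_s=A_s\Psi_{\gamma(s)}/|\Psi_{\gamma(s)}|$ form a homotopy on $Z$, and they equal $e$ on $Z\setminus U$. For small $s$ we have $|J(\gamma(s))|>\sup_Z|J\circ\Pi|$. Then $g_s(Z)$ lies in the open hemisphere centered at $e$, and (2) follows.

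For (3) it suffices to show that $|\Psi_y(z)-\Psi_y(p)|\le Ct|\Psi_y(p)|$ on $\Sigma$. We may assume that $\Sigma$ meets $U$. We use the identity $|J(z)-J(z')|=|z-z'|/(|z||z'|)$. If $|\Pi p|\le3r/2$, then $\Sigma\subset U$ and $\chi=1$ on $\Sigma$. Hence
\[
\frac{|\Psi_y(z)-\Psi_y(p)|}{|\Psi_y(p)|}=\frac{|\Pi z-\Pi p|\,|y|}{|\Pi z|\,|\Pi p-y|}\le\frac{10}9\cdot\frac{t|y|}{\max\{|\Pi p|,|\Pi p-y|\}}\le3t.
\]
If $|\Pi p|>3r/2$, then $|\Psi_y(p)|\ge1/r$. Moreover, $|\Pi z|>r$ on $\Sigma$ and $|\Pi p|<4r$, so $\diam\Pi(\Sigma)\le8tr$. Either $\Sigma\subset U$, or $\Sigma$ contains a boundary point $z$ of $U$, at which $|\Pi z|=3r$. In both cases $\chi$ varies by at most $8t$ on $\Sigma$. Thus $\Psi_y$ varies by at most $Ct/r$ on $\Sigma$.
\end{proof}

\subsection{A separating hypersurface}
We prove Theorem \ref{thm-dist} by contradiction. The number $\varepsilon$ is taken small in terms of the data, and in this section the constants $C$ do not depend on $\varepsilon$. Consider the continuous function
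\[
\Phi(z)=\min\Big\{\frac{d_G(z)}{\lambda(z)},\frac R{|z-x|}\Big\}\in(0,\infty],\qquad z\in G.
\]
Its superlevel sets $\{\Phi\ge t\}$, $t>0$, are compact. Let $W$ be the component of $\{\Phi>\varepsilon\}$ containing $x$, and suppose that $y\notin W$.

Choose a smooth function with compact support in $W$ which equals $1$ on the compact set $W\cap\{\Phi\ge2\varepsilon\}$. Its superlevel set at a regular value in $(0,1)$ is a compact manifold with boundary. This manifold contains $x$ in its interior and does not contain $y$. By Lemma \ref{lem-g}(1), the total degree of $g$ on its boundary is $1$. So there is a connected closed oriented smooth hypersurface $S$ with
\begin{equation}\label{5.1}
S\subset\{\varepsilon<\Phi<2\varepsilon\},\qquad\deg(g|_S)\ne0.
\end{equation}
In particular, $g(S)=\IS^{n-1}$. Put
\[
S_0=\{p\in S:|p-x|\le R/(4\varepsilon)\},\qquad S_1=\{p\in S:|p-x|=R/(4\varepsilon)\}.
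\]
Then $g=e$ on $S_1$ and on $S\setminus S_0$, and
\begin{equation}\label{5.2}
\varepsilon\lambda(p)<d_G(p)<2\varepsilon\lambda(p)\qquad(p\in S_0).
\end{equation}
Since $\lambda\le\diam G$, Definition \ref{def-wn} applies to $S_0$. It gives a map $H:S_0\to D^*$.

\begin{lem}\label{lem-gap}
If $p\in S_0$ and $a$ is a foot of $p$, then there is $b\in Z$ with
\[
\sigma(a,b)\le24d_G(p)\qquad\text{and}\qquad\rho(H(p),h(a))\le L\rho(h(a),h(b)).
\]
\end{lem}

\begin{proof}
Put $t=d_G(p)$. Every point of the annulus $\{t\le|z-\Pi a|\le20t\}$ is joined to $p$ inside the annulus by a curve of length at most $23t$. If the annulus is not contained in $G$, follow such a curve until it first leaves $G$. We get $b\in Z$ with $|\Pi b-\Pi a|\ge t$ and $\sigma(a,b)\le24t$, and \eqref{wn} applies.

Suppose that the annulus lies in $G$, and let $|z-\Pi a|=10t$. Then $d_G(z)\ge9t$ and $|z-p|\le11t\le\lambda(p)$. Hence $\lambda(z)\le2\lambda(p)$ and $|z-x|\le2|p-x|$, and \eqref{5.2} gives $\Phi(z)\ge2\varepsilon$. So $S$ misses the sphere $\{|z-\Pi a|=10t\}$. Being connected, $S$ lies in $\overline\IB(p,22\varepsilon\lambda(p))$. By Lemma \ref{lem-g}(3), $\diam g(S)\le C\varepsilon$. This contradicts $g(S)=\IS^{n-1}$.
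\end{proof}

\subsection{Transport to the Gromov closure}
Put $f=g\circ h^{-1}:\partial^*D\to\IS^{n-1}$ and $E=Z\cap\overline\IB_\sigma(x,2R)$. Then $f=e$ outside $h(E)$.

Choose $p_1,p_2\in S$ such that $g(p_1)=-g(p_2)$ is orthogonal to $e$. These points lie in $U$, and hence in $S_0$. By \eqref{5.2} and Lemma \ref{lem-g}(3), their feet $a_1,a_2$ lie in $E$ and satisfy
\begin{equation}\label{5.3}
|g(a_1)-g(a_2)|>1.
\end{equation}
Let $\xi_0=h(a_1)$ and $s=\diam_\rho h(E)>0$. With $A$ from Theorem \ref{ThmB} and $M$ from Proposition \ref{prop-vanish}, put
\[
K=7A+6,\qquad B=\IB_\rho(\xi_0,(6A+3)s),\qquad B_1=\IB_\rho(\xi_0,M(6A+3)s).
\]
For $t>0$, let $T_t$ be the open set of all $q\in D$ such that the set $f(\partial^*D\cap\IB_\rho(q,tu(q)))$ has diameter greater than $1/2$.

\begin{lem}\label{lem-F}
There are a continuous extension $F:D^*\to\IR^n$ of $f$ and an open set $V\subset T_K\cap B$, connected or empty, such that
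\begin{enumerate}
\item $F=e$ outside $B$, and $F\ne0$ outside $V$;
\item for $q\notin T_6$, $F(q)$ lies in the convex hull of $f(\partial^*D\cap\overline\IB_\rho(q,3u(q)))$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a locally finite partition of unity $\{\varphi_i\}$ on $D$ subordinate to balls $\IB_\rho(q_i,u(q_i)/2)$, and let $\xi_i\in\partial^*D$ be nearest to $q_i$. Put $F_0=\sum_i\varphi_if(\xi_i)$ on $D$ and $F_0=f$ on $\partial^*D$. Then $F_0(q)$ lies in the convex hull described in (2) for every $q$, and so $F_0$ is continuous. Let $\theta:D^*\to[0,1]$ be continuous, equal to $1$ on $\overline\IB_\rho(\xi_0,2s)$ and to $0$ outside $\IB_\rho(\xi_0,3s)$. Define $F=e+\theta(F_0-e)$. This map extends $f$.

If $F(q)\ne F_0(q)$, then $\rho(q,\xi_0)>2s$ and $\overline\IB_\rho(q,3u(q))$ meets $h(E)$. Thus $s<3u(q)$ and $h(E)\subset\IB_\rho(q,6u(q))$, so $q\in T_6$ by \eqref{5.3}. This proves (2). By (2), $|F|\ge1/2$ outside $T_6$. So all zeros of $F$ lie in $N=T_6\cap\IB_\rho(\xi_0,3s)$.

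Let $q$ lie on an $A$-uniform curve of $(D,\rho)$ joining two points of $N$. Then $q\in B$, and one endpoint $q'$ satisfies $\rho(q,q')\le Au(q)$. Hence $u(q')\le(A+1)u(q)$ and $\IB_\rho(q',6u(q'))\subset\IB_\rho(q,Ku(q))$. So $q\in T_K$. We let $V$ be the component of $T_K\cap B$ containing $N$, and $V=\emptyset$ if $N=\emptyset$.
\end{proof}

\begin{lem}\label{lem-H}
We have $H(S_0)\cap V=\emptyset$, $H(S_1)\cap B_1=\emptyset$, and $|F\circ H-g|\le1/4$ on $S_0$.
\end{lem}

\begin{proof}
Let $p\in S_0$ and $q=H(p)$, and take $a,b$ as in Lemma \ref{lem-gap}. Suppose that $c\in Z$ and $\rho(q,h(c))\le Ku(q)$. Since $u(q)\le\rho(q,h(a))$, we get
\[
\rho(h(a),h(c))\le(K+1)L\rho(h(a),h(b)).
\]
As $h^{-1}$ is quasisymmetric, $\sigma(a,c)\le C\sigma(a,b)$. Hence $\sigma(p,c)\le C\varepsilon\lambda(p)$. Lemma \ref{lem-g}(3), applied to a $\sigma$-ball about $p$, yields $|f(h(c))-g(p)|\le C\varepsilon\le1/4$. Therefore $q\notin T_K$. Since $T_K$ contains $V$ and $T_6$, the first and third assertions follow, using Lemma \ref{lem-F}(2).

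Now let $p\in S_1$. Then $d_G(p)\le R/2$ by \eqref{5.2}, and so
\[
\sigma(a,a_1)\ge\frac R{4\varepsilon}-\frac R2-2R\ge\frac R{8\varepsilon}.
\]
We also have $\diam_\sigma E\le4R$ and $\sigma(a,b)\le12R$. Quasisymmetry gives
\[
s\le2\eta(32\varepsilon)\rho(h(a),\xi_0),\qquad\rho(q,h(a))\le L\eta(96\varepsilon)\rho(h(a),\xi_0).
\]
For small $\varepsilon$ it follows that $\rho(q,\xi_0)\ge s/(4\eta(32\varepsilon))\ge M(6A+3)s$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm-dist}}
Let $\iota$ generate $H^{n-1}(\IS^{n-1},e)$, and put $\widehat F=F/|F|$. By Lemma \ref{lem-F} we can form the class
\[
\alpha=\widehat F^*\iota\in H^{n-1}(D^*\setminus V,D^*\setminus B)=H^{n-1}_c(B\setminus V).
\]
Its restriction to $(\partial^*D,\partial^*D\setminus B)$ is $f^*\iota$. This is zero by Lemma \ref{lem-g}(2), because $h(Z\cap U)\subset B$. By Proposition \ref{prop-vanish}, $\widehat F^*\iota=0$ in $H^{n-1}(D^*\setminus V,D^*\setminus B_1)$.

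By Lemma \ref{lem-H}, $H$ maps $(S_0,S_1)$ into $(D^*\setminus V,D^*\setminus B_1)$. The same lemma shows that $\widehat F\circ H$ and $g$ are homotopic as maps $(S_0,S_1)\to(\IS^{n-1},e)$, by normalized linear interpolation. Hence $g^*\iota=0$ in $H^{n-1}(S_0,S_1)=H^{n-1}_c(S_0\setminus S_1)$. Since $g=e$ on the rest of $S$, extending by zero gives $\deg(g|_S)=0$. This contradicts \eqref{5.1}. Thus $y\in W$, and any curve from $x$ to $y$ in $W$ has the required properties. \qed

\section{Proofs of Theorems \ref{thm-1} and \ref{thm-2}}\label{sec-6}

It remains to pass from distances to lengths. We use covering arguments of the kind found in \cite{V88,V98}.

\begin{lem}\label{lem-chain}
Suppose that two points are joined by a curve in $\{d_G\ge t\}$ which lies in the union of two Euclidean balls of radius $\Lambda t$. Then they are joined by a curve in $\{d_G\ge t/2\}$ of length at most $C(n,\Lambda)t$.
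\end{lem}

\begin{proof}
Take a maximal $t/8$-separated subset of the curve. It has at most $C(n,\Lambda)$ points, and the balls of radius $t/4$ about them cover the curve. Choose a chain of these balls, without repetition, which links the two endpoints. The polygon through the centers has the required properties.
\end{proof}

\subsection*{Proof of Theorem \ref{thm-1}}
If $G$ is inner uniform, then it is hyperbolic and there is a natural quasisymmetric map $\partial_\sigma G\to\partial^*G$. This is the implication $(1)\Rightarrow(2)$ of Theorem \ref{ThmA}; see also \cite[Theorem 3.6]{BHK}. By Proposition \ref{prop-nat}, condition $(\mathfrak{ii})$ holds with $D=G$.

Assume $(\mathfrak{ii})$, and fix $\varepsilon$ from Theorem \ref{thm-dist}. If both endpoints of a curve given by that theorem satisfy $d_G\ge t$, then on the curve
\begin{equation}\label{6.1}
d_G\ge\max\{\varepsilon\lambda,t-\lambda\}\ge\varepsilon t/2.
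\end{equation}

\emph{Step 1: the John property.} Let $w_0$ maximize $d_G$. Let $x\ne w_0$ and $t=d_G(x)$. Follow the curve of Theorem \ref{thm-dist} from $x$ to $w_0$ until it first reaches either $w_0$ or a point with $d_G=2t$. On this part $\lambda\le2t/\varepsilon$. By \eqref{6.1} and Lemma \ref{lem-chain}, we can replace it by a curve of length at most $Ct$ on which $d_G\ge t/C$. Repeating this construction and summing a geometric series, we obtain a curve $\beta_x$ from $x$ to $w_0$ with
\begin{equation}\label{6.2}
\ell(\beta_x[x,z])\le Cd_G(z)\qquad(z\in\beta_x).
\end{equation}
In particular, $\diam_\sigma G\le Cd_G(w_0)$.

\emph{Step 2: the estimate of $R$.} Let $x\ne y$, and put $t=\min\{\sigma(x,y),d_G(w_0)\}$. Then $t\le\sigma(x,y)\le Ct$. For $z\in G$, let $z^*$ be the first point of $\beta_z$ with $d_G(z^*)\ge t$. By \eqref{6.2}, $\ell(\beta_z[z,z^*])\le Ct$.

If $z\in U(x,y)\cap G$, then $z^*\in\IB(x,Ct)$ and $\IB(z^*,t)\subset G$. So these points $z^*$ are covered by at most $C$ inner balls of radius $t$. Consequently the connected set $U(x,y)$ is covered by at most $C$ closed inner balls of radius $Ct$. This proves that
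\begin{equation}\label{6.3}
R(x,y)\le C\sigma(x,y)\qquad\text{for all }x\ne y.
\end{equation}

\emph{Step 3: conclusion.} With $t$ as in Step 2, we have $\sigma(x^*,y^*)\le Ct$. If $x^*\ne y^*$, apply Theorem \ref{thm-dist} to this pair. By \eqref{6.1}, \eqref{6.3} and Lemma \ref{lem-chain}, the points $x^*$ and $y^*$ are joined by a curve of length at most $Ct$ on which $d_G\ge t/C$. Together with $\beta_x[x,x^*]$ and $\beta_y[y,y^*]$, it forms a $C$-uniform curve of $(G,\sigma)$ from $x$ to $y$. \qed

\subsection*{Proof of Theorem \ref{thm-2}}
The space $D^*$ is a compact length space. So it is geodesic, and hence linearly locally $0$-connected with constant $1$. Thus the connectivity hypothesis always holds when $n=2$. The theorem now follows from Proposition \ref{prop-lc} and Theorem \ref{thm-1}. For $n=2$ the inner uniformity constant depends only on $\delta$ and $\eta$. \qed

\subsection*{Proofs of Corollaries \ref{cor-plane} and \ref{cor-sphere}}
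In Corollary \ref{cor-plane}, the implications $(1)\Rightarrow(4)$ and $(2)\Rightarrow(3)$ are trivial. Theorem \ref{ThmA} gives $(1)\Rightarrow(2)$ and $(4)\Rightarrow(3)$, and Theorem \ref{thm-2} gives $(3)\Rightarrow(1)$. For Corollary \ref{cor-sphere}, apply Theorem \ref{thm-2} with $D$ the unit ball. Its Gromov boundary is quasisymmetrically equivalent to $\IS^{n-1}$, and is therefore linearly locally $(n-2)$-connected. \qed

\section{Proof of Theorem \ref{thm-3}}\label{sec-7}

The example rests on the fact that, for $n\ge3$, a cusp destroys uniformity on its inside but not on its outside. The metric of the boundary does not record on which side the domain lies.

Write points as $(t,v)\in\IR\times\IR^{n-1}$, and let
\begin{align*}
\Omega&=\{0<t<4,\ |v|<\min\{t^2,1,4-t\}\},\\
\Omega_0&=\{0<t<4,\ |v|<\min\{t,1,4-t\}\}.
\end{align*}
The domain $\Omega_0$ is convex. The domain $\Omega$ is quasiconvex: given two points, move the one in the smaller cross-section parallel to the axis into the cross-section of the other, and then use a segment. Let $o=(2,0)$ and $e_1=(1,0)$. For $j\ge1$ put
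\[
K_j=\begin{cases}o+4^{-j}\big(e_1+\frac1{100}\overline{\Omega}\big),&j\text{ odd},\\[2pt]
o+4^{-j}\big(e_1+\frac1{100}\overline{\Omega_0}\big),&j\text{ even}.\end{cases}
\]
The set $K=\{o\}\cup\bigcup_jK_j$ is compact and lies in $\IB(o,1/2)$, while $\IB(o,1)\subset\Omega\cap\Omega_0$. Define
\[
G=\Omega\setminus K,\qquad D=\Omega_0\setminus K.
\]
Both sets are connected, since points near $K$ can be moved directly away from the axis.

\begin{lem}\label{lem-ex}
The domain $D$ is uniform. The domain $G$ is quasiconvex but not inner uniform.
\end{lem}

\begin{proof}
We first show that $\IR^n\setminus K$ is uniform. We have $K=\{t\in I,\ |v|\le\mu(t)\}$, where $I\subset\IR$ is compact and $\mu\ge0$ is a $2$-Lipschitz function on $\IR$ vanishing outside $I$. The function $\psi=|v|-\mu(t)$ is $3$-Lipschitz, nonpositive on $K$ and nonnegative outside $K$. Hence $\dist(\cdot,K)\ge\psi/3$.

Let $x,y\notin K$ and $s=|x-y|$. Move both points directly away from the axis by the distance $4s$, choosing any direction for a point on the axis. Along these segments $\psi$ grows at unit rate. Join the new points by interpolating $t$ and $|v|$ linearly and moving $v/|v|$ along a shortest arc of $\IS^{n-2}$. This is possible because $n\ge3$. The middle curve has length at most $Cs$, and $\psi\ge s$ on it. The three pieces form a uniform curve.

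Now let $x,y\in D$ with $|x-y|\le s_0$, where $s_0$ is small. Use the curve just constructed if $x\in\IB(o,3/4)$, and a uniform curve of $\Omega_0$ otherwise. In either case it is a uniform curve of $D$. The first halves of such curves, for pairs with $|x-y|=s_0$, join every point of $D$ to a fixed compact subset of $D$. Any two points of this subset are joined by a curve of bounded length in a larger compact subset. Hence $D$ is uniform.

In the same way, $\sigma(x,y)\le C|x-y|$ for $x,y\in G$ with $|x-y|\le s_0$. Since $G$ is bounded and connected, it is quasiconvex. Finally, let $t>0$ be small. A curve in $G$ from $(t,0)$ to $(3,0)$ contains a point with first coordinate $2t$. There $d_G\le4t^2$, while both subcurves have length at least $t$. So $G$ is not inner uniform.
\end{proof}

Define a homeomorphism $\Omega\to\Omega_0$ as the identity for $t\ge1$, and by
\[
(t,v)\mapsto\exp(1-1/t)\,(1,v/t^2)\qquad(0<t\le1).
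\]
For $t<1$ its derivative is a positive multiple of
\[
\begin{pmatrix}1&0\\(1-2t)v/t^2&\mathrm{Id}\end{pmatrix},
\]
and $|(1-2t)v/t^2|\le1$. So the map is quasiconformal, and it takes $G$ onto $D$. By \cite[Theorem 3]{GO}, it is a rough quasi-isometry of the quasihyperbolic metrics. Since $D$ is uniform, \cite[Theorem 1.11]{BHK} now shows that $G$ is Gromov hyperbolic and that $\partial^*G$ is quasisymmetrically equivalent to $\partial D$.

As $G$ is quasiconvex, $\Pi:\partial_\sigma G\to\partial G$ is a bi-Lipschitz homeomorphism. It remains to construct a bi-Lipschitz homeomorphism from
\[
\partial G=\partial\Omega\cup\{o\}\cup\bigcup_j\partial K_j\qquad\text{onto}\qquad\partial D=\partial\Omega_0\cup\{o\}\cup\bigcup_j\partial K_j.
\]
Fix $o$, and map the other pieces by similarities as follows:
\begin{gather*}
\partial\Omega\to\partial K_1,\qquad\partial K_j\to\partial K_{j+2}\quad(j\text{ odd}),\\
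\partial K_2\to\partial\Omega_0,\qquad\partial K_j\to\partial K_{j-2}\quad(j\ge4\text{ even}).
\end{gather*}
Give the outer pieces the index $0$ and the point $o$ the index $\infty$. Points in pieces with indices $i\ne j$ are at distance comparable to $4^{-\min\{i,j\}}$. Our bijection changes each index by at most $2$, and its similarity ratios are bounded above and below. Hence it is bi-Lipschitz, and the proof of Theorem \ref{thm-3} is complete. \qed

\end{document}
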